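\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{variant}[theorem]{Variant}
\newtheorem*{theoremnn}{Theorem}
\newtheorem*{localvan}{Local Vanishing Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\MI}[1]{\mathcal{J}({#1})}
\newcommand{\Lten}{\otimes^{L}}
\DeclareMathOperator{\Hom}{Hom}

\title{Subadditivity of Multiplier Ideals via Duality}
\author{Claude}
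\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\setcounter{section}{-1}

\section*{Introduction}

This note gives a short proof of the subadditivity theorem for
multiplier ideals. The proof consists in dualizing a cup product.

Consider a smooth complex quasi-projective variety $X$. Every effective
$\QQ$-divisor $D$ on $X$ determines a \textit{multiplier ideal}
$\MI{D} \subseteq \OO_X$, which is computed on a log resolution.
Demailly, Ein and Lazarsfeld \cite{DEL} discovered how these ideals
behave when divisors are added:

\begin{theoremnn}
If $D_1$ and $D_2$ are effective $\QQ$-divisors on $X$, then
\[ \MI{D_1 + D_2} \ \subseteq \ \MI{D_1} \cdot \MI{D_2}. \]
\end{theoremnn}

\noi They used this to reprove Fujita's approximation theorem, and it
also underlies the bounds on symbolic powers in \cite{ELS}.

Our argument runs as follows. Let $\mu : X' \lra X$ be a log resolution,
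and let $A$ and $B$ be the integer parts of $\mu^* D_1$ and $\mu^* D_2$.
There is a cup product
\[ R\mu_* \OO_{X'}(A) \, \Lten \, R\mu_* \OO_{X'}(B) \ \lra \
   R\mu_* \OO_{X'}(A+B). \]
By Serre duality and Kawamata--Viehweg vanishing, the duals of the two
factors on the left are $\MI{D_1}$ and $\MI{D_2}$. Since $X$ is smooth,
dualizing commutes with tensor products. So the transposed arrow gives a
map
\[ \MI{D_1 + D_2} \ \lra \ \MI{D_1} \otimes \MI{D_2}, \]
and up to a unit this map lifts the required inclusion.

The variants for ideal sheaves and for asymptotic multiplier ideals come
out of the same argument. The paper \cite{DEL} also contains a separate
analytic theorem on arbitrary plurisubharmonic weights, obtained from the
Ohsawa--Takegoshi theorem. Our method needs a resolution, and we do not
treat that statement.

Three other approaches to the Theorem are known to us. The original one
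first computes a multiplier ideal on $X \times X$, by means of a product
resolution and the K\"unneth formula. It then descends to the diagonal by
repeated use of the restriction theorem of Esnault and Viehweg
\cite{EV}, which in turn is deduced from vanishing and adjunction. The
second approach goes through test ideals in characteristic $p$, where
subadditivity is easy \cite{HY}, \cite{BMS}. There the work lies in the
theorem comparing test ideals with multiplier ideals.

The third proof, which is the closest to ours, is due to Iyengar, Ma,
Schwede and Walker \cite[Theorem 4.3]{IMSW}. They reduce to principal
ideals, extract roots of the generators on a regular alteration, and
compare annihilators in local cohomology, using that the derived direct
image of the structure sheaf is a maximal Cohen--Macaulay complex with a
multiplication. The idea of replacing the diagonal by such a
multiplication, together with the finiteness of free resolutions, should
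thus be credited to them. The description of $\MI{D}$ as the dual of a
derived direct image is also known. It is used on regular rings by
Rodr\'iguez-Villalobos and Schwede \cite[\S 2, \S 7]{RS} to study jumping
numbers.

What we add is the observation that the transpose of the cup product
\textit{already is} the subadditivity map. As a result everything takes
place on one log resolution. The product variety, the restriction theorem
and the K\"unneth formula are not needed, and neither are general
elements, alterations, local cohomology or reduction modulo $p$.

In \S 1 we recall the definitions and the two standard facts that we use.
The Theorem and its variants are proved in \S 2. In \S 3 we point out that
the proof applies on a Gorenstein variety as soon as one of the two ideals
has finite projective dimension.

\section{Notation and Conventions}

\noi (0.1). Varieties are irreducible and quasi-projective over $\CC$.
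Except in \S 3, $X$ is smooth, of dimension $n$. The integer part of a
$\QQ$-divisor $F$ is written $[F]$.

\smallskip
\noi (0.2). Throughout, $\mu : X' \lra X$ is a projective birational
morphism with $X'$ smooth, and $K_{X'/X}$ is the exceptional divisor
representing $K_{X'} - \mu^* K_X$. For an integral divisor $A$ on $X'$ we
regard $\OO_{X'}(A)$ and $\mu_* \OO_{X'}(A)$ as sheaves of rational
functions. Inclusions and products of such sheaves are taken inside the
function field $\CC(X') = \CC(X)$.

\smallskip
\noi (0.3). We denote by $D^b(X)$ the bounded derived category of coherent
sheaves, and we put $F^\vee = R\cH om(F, \OO_X)$. Because $X$ is smooth,
every object of $D^b(X)$ is represented by a bounded complex of vector
bundles. On such complexes duals and tensor products are computed term by
term, and therefore
\begin{equation} \label{dual.tensor}
 \big( F \Lten G \big)^\vee \ \cong \ F^\vee \Lten G^\vee .
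\end{equation}

\section{Multiplier Ideals and Duality}

Nothing in this section is new. We refer to \cite[Chapters 9 and 11]{PAG}
for multiplier ideals, and to \cite[Chapter 3]{Huy} for derived functors.

Given an integral divisor $A$ on $X'$, set
\[ J(A) \ = \ \mu_* \OO_{X'}\big( K_{X'/X} - A \big), \qquad
   C(A) \ = \ R\mu_* \OO_{X'}(A) \ \in \ D^b(X). \]
Note that $J(A') \subseteq J(A)$ whenever $A' \ge A$.

\begin{definition} \label{Def.MI}
Let $D$ be an effective $\QQ$-divisor on $X$, and choose $\mu$ to be a log
resolution of $D$, so that $\mu^* D$ and the exceptional locus together
form a divisor with simple normal crossing support. The
\textbf{multiplier ideal} of $D$ is
\[ \MI{D} \ = \ J\big( [\mu^* D] \big) \ \subseteq \ \OO_X. \]
\end{definition}

\noi Similarly, let $\fra, \frb \subseteq \OO_X$ be non-zero ideals and let
$c, d > 0$ be rational numbers. On a common log resolution, with
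$\fra \cdot \OO_{X'} = \OO_{X'}(-E_1)$ and
$\frb \cdot \OO_{X'} = \OO_{X'}(-E_2)$, one defines
\[ \MI{c \cdot \fra} = J\big( [cE_1] \big), \qquad
   \JJ\big( (c \cdot \fra) \cdot (d \cdot \frb) \big)
   = J\big( [cE_1 + dE_2] \big). \]
None of these ideals depends on the resolution. Finally, if $X$ is
projective and $L$ is a big line bundle, then $\MI{\Vert L \Vert}$ is the
largest of the ideals $\MI{\tfrac{1}{k} \cdot \frb_k}$, where $\frb_k$ is
the base ideal of $|kL|$ and $k$ is such that $|kL| \ne \emptyset$.

The first fact we need is the Kawamata--Viehweg theorem for a birational
morphism \cite[Theorem 1-2-3]{KMM}; see also \cite[Theorem 9.4.1]{PAG}.

\begin{localvan}
Let $F$ be a $\QQ$-divisor on $X'$ with simple normal crossing support,
such that $-F$ is $\mu$-nef. Then
\[ R^i \mu_* \OO_{X'}\big( K_{X'/X} - [F] \big) = 0
   \quad \text{for } i > 0. \]
\end{localvan}

\noi This applies to $F = \mu^* D$, which has degree zero on every
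contracted curve. It also applies to $F = cE_1$, since $\OO_{X'}(-E_1)$ is
generated by its sections locally over $X$.

The second fact is a case of Grothendieck duality. We need only the
existence of an isomorphism, with no compatibilities, and this much follows
in a few lines from Serre duality.

\begin{lemma} \label{Duality}
For every integral divisor $A$ on $X'$,
\[ C(A)^\vee \ \cong \ R\mu_* \OO_{X'}\big( K_{X'/X} - A \big). \]
\end{lemma}

\begin{proof}
By resolution of singularities, $\mu$ extends to a morphism of smooth
projective compactifications. As $\mu$ is proper, the preimage of $X$ is
still $X'$. Replacing $A$ by its closure, we may therefore assume that $X$
and $X'$ are projective. On a smooth projective $n$-fold $Z$, Serre duality
gives $\Hom(F, \omega_Z) \cong H^n(Z, F)^*$, functorially in
$F \in D^b(Z)$ \cite[Theorem 3.12]{Huy}. Hence, functorially in
$G \in D^b(X)$,
\begin{align*}
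\Hom\big( G, R\mu_* \OO_{X'}(K_{X'/X} - A) \big)
 &\cong \Hom\big( L\mu^*(G \otimes \omega_X) \otimes \OO_{X'}(A),\,
        \omega_{X'} \big) \\
 &\cong H^n\big( X', L\mu^*(G \otimes \omega_X) \otimes \OO_{X'}(A) \big)^* \\
 &\cong H^n\big( X, (G \otimes \omega_X) \Lten C(A) \big)^* \\
 &\cong \Hom\big( G \Lten C(A), \OO_X \big) \\
 &\cong \Hom\big( G, C(A)^\vee \big).
\end{align*}
The first step is the adjunction between $L\mu^*$ and $R\mu_*$, the third
is the projection formula, and the second and fourth are Serre duality.
Yoneda's lemma completes the proof.
\end{proof}

\section{Subadditivity}

The Theorem and its variants are all instances of one statement.

\begin{proposition} \label{Key}
Let $A$ and $B$ be integral divisors on $X'$ such that
$\OO_{X'}(K_{X'/X} - A)$ and $\OO_{X'}(K_{X'/X} - B)$ have no higher direct
images under $\mu$. Then
\[ J(A + B) \ \subseteq \ J(A) \cdot J(B). \]
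\end{proposition}

\begin{proof}
Consider the cup product
\[ C(A) \Lten C(B) \ \lra \ C(A+B), \]
that is, the adjoint of the tensor product of the natural maps
$L\mu^* C(A) \to \OO_{X'}(A)$ and $L\mu^* C(B) \to \OO_{X'}(B)$. By Lemma
\ref{Duality} and the hypothesis, $C(A)^\vee \cong J(A)$ and
$C(B)^\vee \cong J(B)$. So in view of \eqref{dual.tensor}, the transpose of
the cup product is a morphism
\[ C(A+B)^\vee \ \lra \ J(A) \Lten J(B). \]
By Lemma \ref{Duality} again, $\cH^0$ of the left-hand side is $J(A+B)$.
Taking $\cH^0$ and then multiplying, we obtain a homomorphism
\[ \theta : J(A+B) \ \lra \ J(A) \otimes J(B) \ \lra \ J(A) \cdot J(B). \]
Like any homomorphism between non-zero coherent subsheaves of $\CC(X)$,
$\theta$ is multiplication by a rational function $h$. It suffices to show
that $h$ is a unit on $X$.

Let $U \subseteq X$ be the largest open set over which $\mu$ is an
isomorphism. Over $U$ the cup product is the isomorphism
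$\OO_U(A) \otimes \OO_U(B) \to \OO_U(A+B)$, and $J(A)$ and $J(B)$ are
invertible. Hence $\theta_{|U}$ is an isomorphism. Its source and its target
are both equal to $\OO_U(-A-B)$, so $h$ has neither zeroes nor poles on $U$.
But $X$ is normal and $X - U$ has codimension at least two. Thus $h$ is a
unit on $X$.
\end{proof}

\begin{theorem} \label{Subadditivity}
For any effective $\QQ$-divisors $D_1$ and $D_2$ on a smooth complex
quasi-projective variety $X$,
\[ \MI{D_1 + D_2} \ \subseteq \ \MI{D_1} \cdot \MI{D_2}. \]
\end{theorem}

\begin{proof}
Let $\mu$ be a log resolution of $D_1 + D_2$, and hence of each $D_i$. Put
$A = [\mu^* D_1]$ and $B = [\mu^* D_2]$. Local Vanishing supplies the
hypothesis of Proposition \ref{Key}, and $[\mu^*(D_1 + D_2)] \ge A + B$.
Therefore
\[ \MI{D_1 + D_2} \ \subseteq \ J(A+B) \ \subseteq \ J(A) \cdot J(B)
   \ = \ \MI{D_1} \cdot \MI{D_2}. \qedhere \]
\end{proof}

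\begin{variant} \label{Ideals}
For non-zero ideals $\fra, \frb \subseteq \OO_X$ and rational numbers
$c, d > 0$,
\[ \JJ\big( (c \cdot \fra) \cdot (d \cdot \frb) \big) \ \subseteq \
   \MI{c \cdot \fra} \cdot \MI{d \cdot \frb}. \]
\end{variant}

\begin{proof}
Repeat the previous proof with $A = [cE_1]$ and $B = [dE_2]$.
\end{proof}

\begin{variant}
If $X$ is projective and $L$ is big, then
$\MI{\Vert mL \Vert} \subseteq \MI{\Vert L \Vert}^m$ for every $m \ge 1$.
\end{variant}

\begin{proof}
Choose $p$ such that $\MI{\Vert mL \Vert} = \MI{\tfrac{1}{p} \cdot \frb}$,
where $\frb$ is the base ideal of $|pmL|$. Applying Variant \ref{Ideals}
repeatedly with $\fra = \frb$, we find
\[ \MI{\tfrac{1}{p} \cdot \frb} \ \subseteq \
   \MI{\tfrac{1}{pm} \cdot \frb}^m \ \subseteq \ \MI{\Vert L \Vert}^m.
   \qedhere \]
\end{proof}

\begin{remark}
The proof gives slightly more than Theorem \ref{Subadditivity}. After
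dividing by the unit $h$, one sees that the inclusion of $\MI{D_1 + D_2}$ in
$\MI{D_1} \cdot \MI{D_2}$ lifts globally to the tensor product
$\MI{D_1} \otimes \MI{D_2}$. \qed
\end{remark}

\section{Gorenstein Varieties}

Now let $X$ be a normal Gorenstein variety. Then $K_X$ is Cartier, and
Definition \ref{Def.MI} makes sense for effective $\QQ$-Cartier
$\QQ$-divisors. Local Vanishing is still valid, by the same reference
\cite{KMM}. So is Lemma \ref{Duality}: it is Grothendieck duality
\cite[VII.3.4]{RD} for the proper morphism $\mu$ and the dualizing
complexes $\omega_X[n]$ and $\omega_{X'}[n]$, where $n = \dim X$.

These two facts do not by themselves imply subadditivity. For instance, let
$X$ be the affine cone over a smooth plane cubic. The blow-up of the vertex
is a log resolution, and $K_{X'/X}$ is minus the exceptional curve. Hence
the multiplier ideal of the zero divisor is the maximal ideal $\frm$ of the
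vertex, and $\frm \not\subseteq \frm^2$. (See \cite{TW} for subtler
examples.) The step that fails is \eqref{dual.tensor}. However that formula
needs a finiteness hypothesis on only one of the factors, which leads to
the following

\begin{theorem}
Let $D_1$ and $D_2$ be effective $\QQ$-Cartier $\QQ$-divisors on a normal
Gorenstein variety $X$. If every stalk of $\MI{D_1}$ has finite projective
dimension, then
\[ \MI{D_1 + D_2} \ \subseteq \ \MI{D_1} \cdot \MI{D_2}. \]
\end{theorem}

\begin{proof}
Take $\mu$, $A$ and $B$ as in the proof of Theorem \ref{Subadditivity}.
Since $\OO_X$ is a dualizing complex,
\[ C(A) \ \cong \ C(A)^{\vee\vee} \ \cong \ \MI{D_1}^\vee. \]
By hypothesis $\MI{D_1}$ is perfect, i.e.\ locally isomorphic in $D^b(X)$ to
a bounded complex of vector bundles. Hence so is $C(A)$, and consequently
\[ \big( C(A) \Lten C(B) \big)^\vee \ \cong \
   R\cH om\big( C(A), C(B)^\vee \big) \ \cong \
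   C(A)^\vee \Lten C(B)^\vee. \]
This is the one instance of \eqref{dual.tensor} that was used in
Proposition \ref{Key}. The remaining steps in the proofs of that
Proposition and of Theorem \ref{Subadditivity} use only Lemma
\ref{Duality}, Local Vanishing and the normality of $X$, so they apply
unchanged.
\end{proof}

\end{document}
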